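# Fields of moduli of point sets in projective spaces of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every field and every dimension, we determine the integers $n$ such that all sets of $n$ points in linear general position are defined over their field of moduli. This was known for the projective line, where the only obstruction comes from the prime 2. In higher dimension every prime $p$ can obstruct, and the answer is given by congruences modulo $p^2$. We also determine when descent to projective space itself is always possible. Over a large class of fields, including number fields, we solve the first problem for arbitrary spanning sets as well.

## 1. Introduction

Let $k$ be a field with separable closure $K$, and put $\Gamma=\operatorname{Gal}(K/k)$. Let $S\subset\mathbb P^{d-1}(K)$ be a finite set, and let $\operatorname{Aut}(S)$ be its stabilizer in $\mathrm{PGL}_d(K)$. The *field of moduli* $k_S$ is the fixed field of those $\gamma\in\Gamma$ for which $\gamma(S)$ is projectively equivalent to $S$.

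We say that $S$ *descends* if there are a Severi–Brauer variety $X$ over $k_S$ and a closed subscheme $T\subset X$ with $(X,T)_K\simeq(\mathbb P^{d-1}_K,S)$. If one can take $X=\mathbb P^{d-1}_{k_S}$, we say that $S$ *descends to projective space*.

An *$n$-arc* in $\mathbb P^{d-1}$ is a set of $n\ge d$ points, any $d$ of which are linearly independent. For $d=2$ this is a reduced divisor of degree $n$ on $\mathbb P^1$. For $n\le d+1$ all $n$-arcs are equivalent, so the range of interest is $2\le d\le n-2$.

### Previous results

* **The line.** Marinatto [M] proved that an $n$-point subset of $\mathbb P^1$ descends to projective space if $n$ is odd or $n=4$, for $k$ perfect of characteristic $\ne2$. Bresciani [B1, Theorem 1] extended this to all fields and proved that six-point sets always descend. He showed that a non-descending set has cyclic automorphism group of even order prime to the characteristic. He also constructed non-descending sets for all even $n\ge8$, when $\operatorname{char}k\neq2$ and $\operatorname{Br}(k)[2]\ne0$.
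* **The plane.** Bresciani [B2] proved that sets of at most five points descend in characteristic $\neq 2$, and gave counterexamples over $\mathbb R$ for every $n\ge6$. For $n\geq 7$ his examples are not arcs.
* **Criteria using the automorphism group.** Bresciani and Yang [BY] classify, in dimension at most 3 and characteristic 0, the faithful representations of finite groups that force descent. Bresciani, Vistoli and Yang [BVY] give sufficient criteria for diagonalizable groups in any dimension.

To my knowledge, the values of $n$ for which all $n$-arcs descend had not been determined in any dimension greater than one.

### Results

Let $\mathcal P(k)$ be the set of primes $p$ such that $\operatorname{Br}(k')[p]\ne0$ for some finite separable extension $k'/k$. It contains all primes if $k$ is a global or nonarchimedean local field, and $\mathcal P(\mathbb R)=\{2\}$.

For a prime $p\ne\operatorname{char}k$ and a primitive $p$-th root of unity $\zeta\in K$, consider the condition

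$$(\mathrm C_p)\qquad\text{every minor of }(\zeta^{ij})_{i,j\in\mathbb Z/p}\text{ is nonzero.}$$

It always holds for $p=2$. By a theorem of Chebotarëv (see [SL]), it holds for every $p$ in characteristic 0.

**Definition.** A prime $p\neq\operatorname{char}k$ is *bad* for $(d,n)$ if one of the following holds.

* **(I)** $p\mid d$ and $n\equiv0\pmod{p^2}$.
* **(II)** $p\mid d$, $n\equiv p\pmod{p^2}$, and $(\mathrm C_p)$ holds.
* **(III)** $(d,n)\equiv(0,1),\ (1,0),\ (1,1),\ (1,2)$ or $(-1,0)\pmod{p^2}$.
* **(IV)** $p=2$ and $(d,n)\equiv(-1,2)\pmod4$.

We call the pairs $(d,n)=(2,4),(2,6),(4,6)$ *exceptional*.

**Theorem A.** *Let $k$ be any field and $2\le d\le n-2$. Every $n$-arc in $\mathbb P^{d-1}(K)$ descends if and only if $(d,n)$ is exceptional or no prime in $\mathcal P(k)$ is bad for $(d,n)$. More precisely:*

*(a) If an $n$-arc $S$ does not descend, then $(d,n)$ is not exceptional, and some bad prime $p\in\mathcal P(k_S)$ divides $|\operatorname{Aut}(S)|$.*

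*(b) Suppose that $(d,n)$ is not exceptional, $p$ is bad, and there is a cyclic central division $k$-algebra of degree $p$. Then some $n$-arc has field of moduli $k$ and does not descend.*

For a number field $k$, Theorem A gives for instance the following, where $n\geq d+2$.

| Space | All $n$-arcs descend if and only if |
|---|---|
| $\mathbb P^1$ | $n$ is odd, or $n=4,6$ (this is [B1]) |
| $\mathbb P^2$ | $n$ is odd and $n\not\equiv0,3\pmod9$ |
| $\mathbb P^3$ | $n\equiv3\pmod4$, or $n=6$ |
| $\mathbb P^4$ | $n\equiv3\pmod4$ and $n\not\equiv0,5\pmod{25}$ |
| $\mathbb P^7$ | $n\equiv3\pmod4$ and $9\nmid n$ |

Condition $(\mathrm C_p)$ does affect the answer. In characteristic 2, three seventh roots of unity are roots of $1+z+z^3$, so $(\mathrm C_7)$ fails. Consequently all $105$-arcs in $\mathbb P^6$ descend in characteristic 2, while over $\mathbb Q$ some do not, the only bad prime being 7.

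The next theorem extends Marinatto's theorem to all dimensions.

**Theorem B.** *Let $k$ be any field and $2\le d\le n-2$. Every $n$-arc in $\mathbb P^{d-1}(K)$ descends to projective space if and only if $(d,n)=(2,4)$, or $\mathcal P(k)$ contains no bad prime and no prime divisor of $\gcd(d,n)$.*

Without general position, only finitely many nontrivial cases survive beyond the line.

**Theorem C.** *Assume $\operatorname{char}k\ne2$ and $2\in\mathcal P(k)$, and let $2\le d\le n$. Every set of $n$ points spanning $\mathbb P^{d-1}(K)$ descends if and only if one of the following holds: $n\le d+1$; or $d=2$ and $n$ is odd; or $(d,n)\in\{(2,4),(2,6),(3,5),(4,6)\}$.*

The new content of these theorems is the case $d\ge3$. We use the positive results of [B1] quoted above.

**Method.** We use no classification of finite linear groups. Classical arguments of Frattini and Gaschütz reduce any obstruction to a minimal pro-$p$ group of semilinear symmetries. We then take determinants of eigenspaces, an idea used in [BVY] for diagonalizable groups. The key geometric fact is that an automorphism of an arc, of prime order different from the characteristic, has eigenspaces of almost equal dimensions and very few fixed points on the arc. In the counterexamples we control a Sylow subgroup through a centralizer, as [B1] does for $p=2$.

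## 2. Minimal obstructions

Put $V=K^d$. Let $\Sigma=\mathrm{PGL}_d(K)\rtimes\Gamma$ be the group of semilinear transformations of $\mathbb P(V)$. It carries the product topology, with $\mathrm{PGL}_d(K)$ discrete.

Let $S$ be an $n$-arc with $n\ge d+2$ and $k_S=k$, and let $E(S)\subset\Sigma$ be its stabilizer. Any $d+1$ points of $S$ form a projective frame, so $\operatorname{Aut}(S)$ acts faithfully on $S$. We obtain an exact sequence of profinite groups

$$1\to\operatorname{Aut}(S)\to E(S)\to\Gamma\to1 .$$

By Galois descent, models of $S$ over $k$ come exactly from continuous homomorphic sections. So $S$ descends if and only if the sequence splits.

We use two standard facts; see [Se, Chapters I–II] and [GS, §6.1].

* If $A$ is a finite $p$-primary $\Gamma$-module and $\Gamma_p$ is a Sylow pro-$p$ subgroup, restriction $H^2(\Gamma,A)\to H^2(\Gamma_p,A)$ is injective.
* If $H^2(\Gamma,A)\neq0$ for some such $A$, then $p\ne\operatorname{char}k$ and $p\in\mathcal P(k)$.

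**Proposition 1.** *Let $E\subset\Sigma$ be a profinite subgroup mapping onto $\Gamma$ with finite kernel $G$. Suppose $E\to\Gamma$ does not split. Then there exist a prime $p\in\mathcal P(k)$ with $p\neq\operatorname{char}k$, a closed pro-$p$ subgroup $F\subset E$, and a nonscalar $g\in\mathrm{GL}(V)$ with $g^p=1$, such that:*

1. *The class of $g$ lies in $F\cap G$ and is central in $F$.*
2. *If $F$ acts continuously on a finite set, the number of points moved by $g$ is divisible by $p^2$.*
3. *If $W,W'\subset V$ are $F$-stable subspaces lying in distinct eigenspaces of $g$, then $p\mid\dim W\cdot\dim W'$.*

*Proof.* Among the closed subgroups of $E$ mapping onto $\Gamma$, choose $E_1$ with $G_1=E_1\cap G$ of least order. Then $G_1\ne1$, and no proper closed subgroup of $E_1$ maps onto $\Gamma$.

If $Q$ is a Sylow subgroup of $G_1$, the Frattini argument gives $N_{E_1}(Q)G_1=E_1$. Hence $Q$ is normal in $E_1$, and $G_1$ is nilpotent.

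Choose a prime $p$ dividing $|G_1|$. Put $\Phi=[G_1,G_1]G_1^p$ and $A=G_1/\Phi$, which is nonzero by nilpotence. By minimality, the extension $E_1/\Phi$ of $\Gamma$ by $A$ does not split. Its class in $H^2(\Gamma,A)$ is therefore nonzero, so $p\in\mathcal P(k)$ and $p\ne\operatorname{char}k$. The class remains nonzero on $\Gamma_p$. Hence the preimage $E_2$ of $\Gamma_p$ in $E_1$ does not split over $\Gamma_p$.

Choose a closed subgroup $F\subset E_2$ mapping onto $\Gamma_p$, with $B=F\cap G$ of least order. Then $B\ne1$, and

$$\text{no proper closed subgroup }F'\subset F\text{ satisfies }F'B=F.\tag{M}$$

A Sylow pro-$p$ subgroup of $F$ maps onto $\Gamma_p$, so $F$ is pro-$p$.

(1) The group $F$ acts by conjugation on the nontrivial finite $p$-group $B$, so it centralizes an element of order $p$. Since $K$ is separably closed and $p\neq\operatorname{char}k$, this element has a lift $g$ with $g^p=1$.

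(2) The points moved by $g$ form a union of $F$-orbits. Let $O$ be one of these orbits. The $B$-orbits in $O$ have a common size, which is a power of $p$ greater than 1. Their number is also a power of $p$. This number is not 1, since otherwise a point stabilizer would contradict (M). Thus $p^2\mid|O|$.

(3) Put $a=\dim W$ and $b=\dim W'$, and consider the line

$$\Lambda=(\det W)^{\otimes b}\otimes(\det W')^{\otimes(-a)}.$$

Scalar matrices act trivially on $\Lambda$. Hence $F$ acts semilinearly on $\Lambda$, with open stabilizers. The subgroup $B$ acts by a character whose order $e$ is a power of $p$.

By Hilbert 90 for $F/B=\Gamma_p$, the line $\Lambda^{\otimes e}$ has a nonzero $F$-invariant vector. As $K$ is separably closed, this vector is $u^{\otimes e}$ for some $u\in\Lambda$. Then $Fu\subset\mu_eu=Bu$, so (M) shows that $F$ fixes $u$.

In particular $g$ acts trivially on $\Lambda$. But it acts by $\lambda^{ab}$, where $\lambda$ is the ratio of its eigenvalues on $W$ and $W'$, a primitive $p$-th root of unity. So $p\mid ab$. ∎

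## 3. Automorphisms of prime order

**Lemma 2.** *Let $S\subset\mathbb P(V)$ be an $n$-arc with $2\le d\le n-2$, and let $p\ne\operatorname{char}k$ be prime. Let $g\in\mathrm{GL}(V)$ be nonscalar, preserve $S$, and satisfy $g^p=1$. For $i\in\mathbb Z/p$ let $V_i$ be the $\zeta^i$-eigenspace, and put*

$$d_i=\dim V_i,\qquad f_i=|S\cap\mathbb P(V_i)|.$$

*Write $d=pq+s$ with $0\le s<p$. Then:*

1. *Exactly $s$ of the $d_i$ equal $q+1$, and the others equal $q$.*
2. *If $s>0$ and $d_i=q$, then $f_i=0$.*
3. *For all $i$ we have $f_i\le1$ if $s\ne1$, and $f_i\le2$ if $s=1$.*

*In particular, $g$ fixes at most $p$ points of $S$.*

*Proof.* Let $m\ge1$ be the number of $g$-orbits of length $p$ in $S$. Choose $j\le m$ of these orbits, and for each $i$ choose $c_i\le f_i$ points of $S\cap\mathbb P(V_i)$. Lift the chosen points to vectors, lifting each long orbit to a sequence $v,gv,\dots,g^{p-1}v$.

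This defines an equivariant linear map to $V$ from a representation in which $\zeta^i$ has multiplicity $j+c_i$. Since $S$ is an arc, this map is injective or surjective. Therefore

$$\text{there are no indices }a,b\text{ with }j+c_a>d_a\text{ and }j+c_b<d_b.\tag{$*$}$$

Choosing all of $S$ also shows that $d_i\le m+f_i$ for all $i$. Below, $\delta_i$ denotes the $i$-th unit vector, and $\mu=\min_i d_i$.

Suppose first that $\mu\ge m$, and put $u_i=d_i-m$, so that $0\le u_i\le f_i$. We claim that $u=0$. Assume $u_a>0$. If $u_b<f_b$ for some $b\ne a$, then $j=m$, $c=u-\delta_a+\delta_b$ contradicts $(*)$. So $u_b=f_b$ for all $b\neq a$, and consequently $f_a-u_a=n-d\ge2$. Now $j=m-1$, $c=(f_i)_i$ contradicts $(*)$. Thus all $d_i$ equal $m$.

If instead $\mu<m$, then $(*)$ with $j=\mu+1$ and $c=0$ gives $d_i\le\mu+1$ for all $i$. In both cases (1) holds and $q\le m$.

Each possible failure of (2) or (3) contradicts $(*)$ by the following choices. Note that $q\ge1$ when $s\le1$, because $d\geq2$.

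| Failure | $j$ | $c$ |
|---|---|---|
| $s>0,\ d_i=q,\ f_i\ge1$ | $q$ | $\delta_i$ |
| $s=0,\ f_i\ge2$ | $q-1$ | $2\delta_i$ |
| $s\ge2,\ d_i=q+1,\ f_i\ge2$ | $q$ | $2\delta_i$ |
| $s=1,\ d_i=q+1,\ f_i\ge3$ | $q-1$ | $3\delta_i$ |

Finally, $\sum f_i$ is at most $p$, $2$ or $s$, according as $s=0$, $s=1$ or $s\geq2$. ∎

## 4. Proof of Theorem A(a)

### The exceptional pairs

The pairs $(2,4)$ and $(2,6)$ are covered by [B1, Theorem 1].

A $6$-arc in $\mathbb P^3$ lies on a unique twisted cubic [H, Theorem 1.18]. So it is equivalent to $\nu(D)$, where $\nu:\mathbb P^1\to\mathbb P^3$ is the Veronese embedding and $D$ is a six-point set. By uniqueness, a semilinear transformation preserving $\nu(D)$ preserves the cubic. Conversely, every semilinear transformation of $\mathbb P^1$ extends uniquely to $\mathbb P^3$. Hence $D$ and $\nu(D)$ have isomorphic semilinear stabilizers, compatibly with the maps to $\Gamma$. Since $D$ descends, so does $\nu(D)$.

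### Finding a bad prime

Suppose that $S$ does not descend. We may assume $k=k_S$. Apply Proposition 1 to $E(S)$ to obtain $p$, $F$ and $g$. Then $p\in\mathcal P(k)$ and $p$ divides $|\operatorname{Aut}(S)|$. It remains to show that $p$ is bad.

Use the notation of Lemma 2, and put $f=\sum f_i$. Proposition 1(2) gives

$$n\equiv f\pmod{p^2}.$$

The pro-$p$ group $F$ acts trivially on $\mu_p$. Its semilinear lifts to $V$ commute with $g$ up to elements of $\mu_p$. Hence $F$ permutes the $V_i$ by translations of $\mathbb Z/p$. It either permutes them transitively or stabilizes each one.

**Case 1: $F$ is transitive.** All $d_i$ are equal and all $f_i$ are equal. By Lemma 2, $d=pq$ and $f\in\{0,p\}$. If $f=0$, then (I) holds.

If $f=p$, we must verify $(\mathrm C_p)$. Let $w_i\in V_i$ lift the fixed points. Since $n>d$, there are at least $q$ long orbits. Let $W$ be the span of $q-1$ of them. The $w_i$ give a basis of $V/W$. Let $v$ lift a point of another long orbit, and write $v\equiv\sum b_iw_i\pmod W$.

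Take $A,I\subset\mathbb Z/p$ with $|A|=|I|$. The $q-1$ chosen orbits, the points $[g^av]$ for $a\in A$, and the points $[w_i]$ for $i\notin I$ are $d$ distinct points of $S$. Their independence says that

$$\Big(\prod_{i\in I}b_i\Big)\det(\zeta^{ai})_{a\in A,\,i\in I}\ne0.$$

This proves $(\mathrm C_p)$, so (II) holds.

**Case 2: $F$ stabilizes every $V_i$.** By Proposition 1(3), at most one $d_i$ is prime to $p$. There are three possibilities.

*Suppose $s=0$.* Then $p\mid q$, so $p^2\mid d$. Since $f_i\le1$, every point of $S$ fixed by $g$ is fixed by $F$. Two such points would contradict Proposition 1(3). So $f\le1$, and (I) or (III) holds.

*Suppose $s>0$ and $p\mid q$.* Then $s=1$, so $d\equiv1\pmod{p^2}$. Lemma 2 gives $f\le2$, and (III) holds.

*Suppose $s>0$ and $p\nmid q$.* Then $s=p-1$ and $p\mid q+1$, so $d\equiv-1\pmod{p^2}$. The points of $S$ fixed by $g$ lie in the eigenspaces of dimension $q+1$. None of them is fixed by $F$, by Proposition 1(3) applied with the eigenspace of dimension $q$. Hence $p\mid f_i$ for all $i$. By Lemma 2, either $f=0$ or $p=f=2$. So (III) or (IV) holds. ∎

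## 5. Proof of Theorem A(b)

Fix a nonexceptional pair $(d,n)$ and a bad prime $p$. Write $n=p^2h+f$ with $0\le f<p^2$. Then $f\le2$, except that $f=p$ in case (II). Since $n\ge d+2$, we have $h\ge1$. Put $m=ph$.

Decompose $V=\bigoplus_{i\in\mathbb Z/p}V_i$ into coordinate subspaces of dimensions $d_i$, and choose integers $f_i$ with sum $f$, as in the table. Unlisted $f_i$ are zero.

| Case | Dimensions | Fixed points |
|---|---|---|
| (I) | $d_i=d/p$ | none |
| (II) | $d_i=d/p$ | all $f_i=1$ |
| (III): $d=p^2t+\epsilon$, $\epsilon\in\{0,\pm1\}$ | $d_0=pt+\epsilon$, and $d_i=pt$ for $i\ne0$ | $f_0=f$ |
| (IV): $d=4t-1$ | $d_0=2t-1$, $d_1=2t$ | $f_1=2$ |

For $\lambda\in\mu_p$, let $\rho(\lambda)$ act on $V_i$ by $\lambda^i$, and put $g=\rho(\zeta)$. All $V_i$ are nonzero, so $\rho$ embeds $\mu_p$ in $\mathrm{PGL}(V)$.

Consider the irreducible variety

$$Y=\mathbb P(V)^m\times\prod_i\mathbb P(V_i)^{f_i}.$$

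We work with its $K$-points, which are dense. A point $y\in Y$ defines a labelled configuration $S_y$ of $n$ points. It consists of the points $g^ax_j$, where $a\in\mathbb Z/p$ and $x_1,\dots,x_m$ are the first $m$ components of $y$, together with the remaining $f$ components. Let $\Omega$ be the set of labels, and $\Omega_0\subset\Omega$ the labels of these last $f$ points.

### The general configuration is an arc

**Lemma 3.** *The open set $U\subset Y$ on which $S_y$ is an $n$-arc is nonempty.*

*Proof.* In cases (I), (III) and (IV), $V$ has a basis $(e_b)$, indexed by $d$ consecutive integers, with $e_b\in V_{b\bmod p}$. Start at $b=1$ if $d\equiv-1\pmod{p^2}$, and at $b=0$ otherwise.

The rational normal curve $z\mapsto[\sum z^be_b]$ is $g$-stable, and $g$ acts on it by $z\mapsto\zeta z$. Its two fixed points are the first and last basis points, and these include $f$ points in the prescribed eigenspace. Add $m$ orbits of length $p$ on the curve. The result is an arc, since any $d$ distinct points of a rational normal curve are independent.

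In case (II), write $d=pq$. By irreducibility, it suffices to make the points of any one given $d$-element subset of $\Omega$ independent. Such a subset selects points $g^ax_j$ for $a\in A_j$, and the fixed points in $\mathbb P(V_i)$ for $i\in I_0$.

List the elements of $\mathbb Z/p$, starting with those of $I_0$, and repeat this list $q$ times. Attach a basis of $V_i$ to the $q$ occurrences of $i$. Cut the sequence into consecutive blocks $I_0,I_1,\dots,I_m$ with $|I_j|=|A_j|$ for $j\ge1$. Each block has length at most $p$, so its entries are distinct.

Use the vectors of block $I_0$ as the selected fixed points. When $A_j\ne\emptyset$, let $x_j$ be the class of the sum of the vectors of block $I_j$. The matrix of the selected points is then block diagonal. Its blocks are an identity matrix and the matrices $(\zeta^{ai})_{a\in A_j,\,i\in I_j}$, which are invertible by $(\mathrm C_p)$. ∎

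### Its automorphisms

**Lemma 4.** *For $y$ in a nonempty open subset $U^\circ\subset U$, the group $\langle g\rangle$ is a Sylow $p$-subgroup of $\operatorname{Aut}(S_y)$.*

*Proof.* If $\langle g\rangle$ is not a Sylow subgroup, it lies in a group of order $p^2$, which is abelian. So it suffices to show that $\langle g\rangle$ is its own centralizer for general $y$.

Let $\pi$ be a permutation of $\Omega$. The set of $y\in U$ for which $\pi$ is induced by a projective transformation is closed. Indeed, the only candidate transformation is determined by a frame and depends regularly on $y$. Let $C$ be the group of permutations that commute with $g$ and are induced by a projective transformation for every $y\in U$. After removing finitely many proper closed subsets of $U$, it remains to prove that $C=\langle g\rangle$.

*The pair $(d,n)=(3,6)$.* Here $p=2$, and we use the configuration of [B2]. The involution $g$ is $-1$ on an affine plane. Take the points $(\pm1,0)$, $(0,\pm1)$, and two points at infinity with general slopes $u,u'$. An automorphism commuting with $g$ preserves its two eigenspaces, since their dimensions differ. It is therefore linear on the affine plane, and so is a signed permutation matrix. Such matrices act on slopes by $z\mapsto\pm z^{\pm1}$. For general $u,u'$, only the matrices $\pm1$ preserve $\{u,u'\}$. Thus $C=\langle g\rangle$.

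From now on assume $(d,n)\neq(3,6)$. Let $c_j$ be the $p$-cycle by which $g$ acts on the $j$-th long orbit in $\Omega$. Replacing $x_j$ by $gx_j$, or permuting the $x_j$, is an automorphism of $U$ that only relabels the configuration. Hence $C$ is normalized by each $c_j$ and by the permutations of the indices $j$.

*Step 1: $C$ contains no element $c_ic_j^{-1}$ with $i\ne j$.*

Such an element has order $p$ and fixes $n-2p$ points. Lemma 2 then gives $n\le3p$. Since $n\ge p^2$, either $p=2$ and $n\le6$, or $p=3$ and $n=9$.

In the first case, the only pairs for which 2 is bad are $(3,6)$ and the exceptional pairs, all of which are excluded. In the second case $d\in\{3,6\}$ and $m=3$, and we may assume $c_1c_2^{-1}\in C$.

Fix the components $x_1=[v_1]$ and $x_3=[v_3]$ of a point of $U$, and let $x_2$ vary in a dense open subset of $\mathbb P(V)$. Lift the transformation inducing $c_1c_2^{-1}$ to a matrix $\theta$ with $\theta^3=1$. Then $\theta g=\omega g\theta$ for some $\omega\in\mu_3$, and so $(g^{-1}\theta)^3=1$. It follows that

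$$\theta v_3=\omega'v_3,\qquad\theta v_1=\omega''gv_1,\qquad\text{with }\omega',\omega''\in\mu_3 .$$

The six vectors $g^av_1,g^av_3$ span $V$, so $\omega,\omega',\omega''$ determine $\theta$. Thus only finitely many $\theta$ occur as $x_2$ varies. None of them equals $g^{-1}$ projectively, because each fixes $x_3$. The equation $\theta x_2=g^{-1}x_2$ therefore confines $x_2$ to a proper closed subset, a contradiction.

*Step 2: $C=\langle g\rangle$.*

Let $\pi\in C$. It permutes the long orbits, and $\pi c_j\pi^{-1}=c_{\pi(j)}$. The commutator $\pi c_j\pi^{-1}c_j^{-1}=c_{\pi(j)}c_j^{-1}$ lies in $C$, so Step 1 gives $\pi(j)=j$. Hence

$$\pi=c_1^{a_1}\cdots c_m^{a_m}\pi_0,$$

with $\pi_0$ a permutation of $\Omega_0$. The commutator of $\pi$ with the exchange of the indices $i$ and $j$ is $(c_ic_j^{-1})^{a_i-a_j}$, and it lies in $C$. By Step 1, all the $a_j$ are equal modulo $p$. After multiplying by a power of $g$, we may assume $\pi=\pi_0$.

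Outside case (II) we have $n-d>f$. Indeed $n-d\ge2$, and $n-d\equiv\pm1\pmod{p^2}$ when $f=2$. So $\pi$ fixes at least $d+1$ points and is trivial.

In case (II), the transformation inducing $\pi$ commutes with $g$ projectively, so it permutes the eigenspaces by a translation. Hence $\pi$ is trivial or a $p$-cycle. A $p$-cycle would fix $n-p\ge p^2>p$ points, contrary to Lemma 2. ∎

### The arithmetic twist

Let $(L/k,\sigma,b)$ be a cyclic division algebra of degree $p$. Its existence implies that $k$ is infinite. Define $\chi:\Gamma\to\mathbb Z/p$ by $\gamma|_L=\sigma^{\chi(\gamma)}$. Choose $\beta\in K$ with $\beta^p=b$, and put $\kappa(\gamma)=\gamma(\beta)/\beta\in\mu_p$.

There is an element $N\in\mathrm{PGL}(V)$ satisfying, in $\Sigma$,

$$N^p=1,\qquad N\rho(\lambda)=\rho(\lambda)N,\qquad\gamma N\gamma^{-1}=N\rho(\kappa(\gamma)).\tag{1}$$

It is defined as follows.

* In cases (I) and (II), identify each $V_i$ with $K^{d/p}$ using coordinates. Let $N$ map $V_i$ to $V_{i+1}$ by multiplication by $\beta^i$, for $0\le i<p$. Then $N^p$ is scalar and $\rho(\lambda)N=\lambda N\rho(\lambda)$ as matrices. The last relation in (1) follows from $\gamma(\beta^i)=\kappa(\gamma)^i\beta^i$.
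* In cases (III) and (IV), choose $M_0\in\mathrm{GL}_{pt}(k)$ with $M_0^p=b^{-1}$, using companion matrices. Then $M=\beta M_0$ satisfies $M^p=1$ and $\gamma(M)=\kappa(\gamma)M$. Let $N$ be the identity on $V_0$, and $M^i$ on $V_i=K^{pt}$ for $i\neq0$.

Put $\varphi_\gamma=N^{\chi(\gamma)}\gamma\in\Sigma$. By (1),

$$\varphi_\gamma\rho(\lambda)\varphi_\gamma^{-1}=\rho(\gamma\lambda),\qquad\varphi_\gamma\varphi_\delta=\rho\big(\kappa(\gamma)^{\chi(\delta)}\big)\varphi_{\gamma\delta}.$$

So the elements $\rho(\lambda)\varphi_\gamma$ form a profinite group $E_0$. It is an extension of $\Gamma$ by $\mu_p$ with class

$$\kappa\cup\chi\in H^2(\Gamma,\mu_p)=\operatorname{Br}(k)[p].$$

Up to sign this is the class of the cyclic algebra [GS, §4.7], so it is nonzero.

Next we find many $E_0$-stable configurations. For $x\in\mathbb P^{d-1}(L)$ and $j\in\mathbb Z/p$, put $x^{(j)}=N^j\sigma^j(x)$. By (1),

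$$\varphi_\gamma\,x^{(j)}=\rho(\kappa(\gamma)^j)\,x^{(j+\chi(\gamma))}.\tag{2}$$

Take the first $m=ph$ components of $y$ to be $h$ tuples of the form $(x^{(j)})_{j}$. Choose the remaining components as follows.

* In case (II), take $(w^{(j)})_j$ with $w\in\mathbb P(V_0)(L)$.
* In case (III), take any $f$ points of $\mathbb P(V_0)(k)$.
* In case (IV), take $(w^{(0)},w^{(1)})$ with $w\in\mathbb P(V_1)(L)$.

By (2), every such $S_y$ is $E_0$-stable.

These points $y$ are Zariski dense in $Y$. Indeed, for any $r$ the tuples $(\sigma^jv)_j$ with $v\in L^r$ form a $k$-structure on the vector space $(K^r)^p$, and so are dense because $k$ is infinite. We may therefore choose $y\in U^\circ$. Put $S=S_y$. Then $E_0\subset E(S)$, so $k_S=k$.

Finally, we show that $S$ does not descend. Let $R$ be the preimage of $\Gamma_p$ in $E_0$. It is a pro-$p$ group whose index in $E(S)$ is $[\operatorname{Aut}(S):\langle g\rangle]\,[\Gamma:\Gamma_p]$. By Lemma 4, $R$ is a Sylow pro-$p$ subgroup of $E(S)$.

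Suppose $E(S)\to\Gamma$ has a section. Then the image of $\Gamma_p$ under this section has a conjugate $R'\subset R$. The group $R'$ meets $\operatorname{Aut}(S)$ trivially. Its image in $\Gamma$ is a Sylow subgroup contained in $\Gamma_p$, hence equals $\Gamma_p$. So $R\to\Gamma_p$ splits, and $\kappa\cup\chi$ restricts to zero on $\Gamma_p$. This contradicts the injectivity of restriction, and proves (b). ∎

### Completion of the proof of Theorem A

**Lemma 5.** *If $p\in\mathcal P(k)$, some finite separable extension of $k$ carries a cyclic division algebra of degree $p$.*

*Proof.* Take a Brauer class of order $p$ over a finite separable extension, and a finite Galois splitting field. The class stays nonzero over the fixed field of a Sylow $p$-subgroup. From there the splitting field is reached by a tower of cyclic extensions of degree $p$. At the step where the class first vanishes, it is a nonzero class split by a cyclic extension of degree $p$. Such a class is represented by a cyclic division algebra of degree $p$. ∎

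Let $k'/k$ be finite separable, and let $S$ have field of moduli $k'$ relative to $k'$. Then $k_S\subset k'$, and a model over $k_S$ would give one over $k'$. Thus counterexamples relative to $k'$ are also counterexamples relative to $k$. The first assertion of Theorem A now follows from (a), (b) and Lemma 5. ∎

## 6. Proof of Theorem B

The pair $(2,4)$ is covered by [B1, Theorem 1]. Assume $(d,n)\ne(2,4)$, so that $n\ge5$.

**Sufficiency.** By Theorem A, an arc $S$ has a model $(X,T)$ over $k_S$. The index of $X$ divides both $d$ and $\deg T=n$. Every prime factor of the index belongs to $\mathcal P(k)$. So the index is 1, and $X\simeq\mathbb P^{d-1}_{k_S}$.

**Necessity.** Let $p\in\mathcal P(k)$ be bad or divide $\gcd(d,n)$. For an exceptional pair, the only possible bad prime is 2, which divides $\gcd(d,n)$. So if $p\nmid\gcd(d,n)$, Theorem A supplies a counterexample.

Suppose that $p\mid\gcd(d,n)$. By Lemma 5 we may assume that $k$ carries a division algebra $A$ of degree $p$, split by a cyclic extension $L$ of degree $p$. Let $X$ be the Severi–Brauer variety of $M_{d/p}(A)$. It is a nontrivial form of $\mathbb P^{d-1}$.

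We claim that a general $n$-arc has no nontrivial automorphism. As in Lemma 4, it suffices to consider the permutations induced by projective transformations on all ordered $n$-arcs. These form a normal subgroup of the symmetric group $\mathfrak S_n$. If this subgroup is nontrivial, it contains the cycle $(1\,2\,3)$, since $n\ge5$. The corresponding transformation depends only on the first $d+1$ points. It fixes the $n$-th point, which varies in a dense set, so it is the identity. This is absurd, and the claim follows.

The Weil restriction $R_{L/k}(X_L)\simeq R_{L/k}(\mathbb P^{d-1}_L)$ is a rational variety over the infinite field $k$. Hence the $p$-tuples of conjugates of points of $X(L)$ are dense in $X_K^p$. Taking $n/p$ general such tuples gives a $\Gamma$-stable $n$-arc $S\subset X(K)$ with $\operatorname{Aut}(S)=1$.

Then $k_S=k$, and $E(S)\to\Gamma$ is an isomorphism, so it has exactly one section. Every model of $S$ over $k$ therefore lies on $X$, and $S$ does not descend to projective space. ∎

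**Remark (inseparable points).** In [B1] the points may have coordinates in the algebraic closure $\bar k$, and the field of moduli is the residue field of the residual gerbe [BV]. Theorems A and B hold in this setting too.

Indeed, the moduli stack of arcs is $[\mathcal M/\mathfrak S_n]$, where $\mathcal M$ is the scheme of ordered arcs that begin with the standard frame. The map $\mathcal M\to[\mathcal M/\mathfrak S_n]$ is étale. So an arc over $\bar k$ with field of moduli $k'$ is equivalent to an arc over the separable closure of $k'$, and we apply the theorems over $k'$. Here $\mathcal P(k')\subset\mathcal P(k)$, because restriction of Brauer groups along purely inseparable extensions is surjective.

## 7. Proof of Theorem C

### Counterexamples

Let $n\ge d+2$. If $n$ is even, then 2 is bad for every $d$. Theorem A gives a counterexample unless $(d,n)$ is exceptional.

Let $n$ be odd, $d\ge3$ and $(d,n)\ne(3,5)$. By Theorem B, a coordinate hyperplane $H\simeq\mathbb P^{d-2}$ contains an $(n-1)$-arc $S'$ that does not descend to projective space. Let $S$ be the union of $S'$ and the coordinate point outside $H$. Then $S$ spans $\mathbb P^{d-1}$, and $k_S\subset k_{S'}$.

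Suppose that $S$ descends. Then it has a model on some $X$ over $k_{S'}$. The hyperplane $H$ is the only one containing $n-1$ points of $S$, so it descends to a divisor of degree one on $X$. Hence $X$ is a projective space and this divisor is a hyperplane. So $S'$ descends to projective space, a contradiction.

### The positive cases

If $n\le d+1$, a spanning set is equivalent to one whose points have all coordinates in $\{0,1\}$. The cases with $d=2$ are in [B1], and $(3,5)$ is in [B2]. It remains to treat six points spanning $\mathbb P^3$. We may assume $k=k_S$.

We use the classical Gale transform (see [EP]). Lift the points to vectors, and let $W\subset K^6$ be the two-dimensional space of linear relations among them. The coordinates restrict to $u_1,\dots,u_6\in W^*$. Put

$$\Delta=\sum_{u_i\ne0}[u_i],$$

an effective divisor of degree at most 6 on $\mathbb P(W^*)\simeq\mathbb P^1$.

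Giving $S$ up to projective equivalence is the same as giving $W$ up to permuting and rescaling coordinates. This in turn is the same as giving $\Delta$ up to projective equivalence. So $\Delta$ has field of moduli $k$.

If $\Delta$ is reduced of degree 6, every nonzero relation involves at least five points. Then $S$ is an arc, and Theorem A applies.

In all other cases we will show that $\Delta$ is equivalent to a $\Gamma$-stable divisor on $\mathbb P^1$. This suffices, for the following reason. Represent the points of such a divisor by vectors $(z,1)$ or $(1,0)$, repeated according to multiplicity, and add $6-\deg\Delta$ zero vectors. We obtain a six-element $\Gamma$-set $I$ and an equivariant map $I\to K^2$. Its two coordinate functions span a $\Gamma$-stable subspace $W'\subset K^I$. The group $\Gamma$ acts semilinearly on $K^I/W'$ and permutes the images of the basis vectors. These images define a set equivalent to $S$, so $S$ descends.

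If the support of $\Delta$ has at most three points, move it into $\{0,1,\infty\}$. If $\Delta$ is reduced of degree 4 or 5, apply [B1, Theorem 1]. Two cases remain.

*The multiplicities are $(2,2,1,1)$.* Put the double points at $0$ and $\infty$, and let the other two be the roots of $z^2-bz+c$. The quantity $\tau=b^2/c$ is a projective invariant of $\Delta$, so $\tau\in k$. Rescaling $z$ turns the polynomial into $z^2-\tau z+\tau$ if $\tau\ne0$, and into $z^2-1$ if $\tau=0$.

*The support has at least four points, and exactly one of them, $x$, is multiple.* The stabilizer $E$ of $\Delta$ in $\mathrm{PGL}_2(K)\rtimes\Gamma$ is an extension of $\Gamma$ by a finite group, and it fixes $x$.

Suppose that this extension does not split, and take $p$, $F$, $g$ from Proposition 1. Then $x$ is one of the two eigenlines of $g$. The group $F$ fixes $x$ and centralizes $g$, so it stabilizes both eigenlines. This contradicts Proposition 1(3).

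Hence the extension splits, and $\Delta$ has a model on a conic over $k$. The point $x$ is rational on this conic, which is therefore $\mathbb P^1_k$. ∎
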